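\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\g}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fc}{\mathfrak c}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\dd}{{\rm d}}

\title{Mehta Integrals and the Local Hitchin Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

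\begin{abstract}
We prove that the Macdonald--Mehta integral of a Weyl group, with the square of a Joseph polynomial inserted, computes the multidegree of the image of the corresponding nilpotent orbit under the local Hitchin map. It follows that these multidegrees split into linear factors. When the inserted polynomial is the discriminant of a parabolic subgroup, we evaluate the integral explicitly for every finite reflection group and every multiplicity function. This solves a problem of Kaneko. It also explains his formula in terms of degrees, which fails in general.
\end{abstract}

\section{Introduction}

Mehta's integral is the Gaussian limit of the Selberg integral, and it has an analogue for every finite reflection group; see \cite{FW} for the history. Let $W$ be such a group acting on a Euclidean space $V$ of dimension $n$, with degrees $d_1,\dots,d_n$. Let $P$ be the product of linear forms of squared length $2$ defining the reflecting hyperplanes, and let $\dd\mu$ be the standard Gaussian measure on $V$. Macdonald \cite{Ma} conjectured that
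\begin{equation}\label{eq1.1}
\int_V|P|^{2k}\,\dd\mu=\prod_{i=1}^n\frac{\Gamma(1+d_ik)}{\Gamma(1+k)},\qquad \operatorname{Re}k\ge0 .
\end{equation}
This was proved by Opdam \cite{O1,O2}, with a computer calculation by Garvan for $H_3$ and $H_4$, and uniformly by Etingof \cite{E1}.

In his study of the Baker--Forrester identity \cite{BF,Kar}, Kaneko inserted the square of the discriminant $P_1$ of a parabolic subgroup $W_1$. For $W$ of type $A$, $B$ or $D$, and $W_1$ of the same type, his result \cite[Proposition~7.12]{Kan} can be rewritten as
\begin{equation}\label{eq1.2}
\int_VP_1^2\,|P|^{2k}\,\dd\mu=\prod_{i=1}^n\frac{d_i^{(1)}\,\Gamma\big(d_i^{(1)}+d_ik\big)}{\Gamma(1+k)},
\end{equation}
where the $d_i^{(1)}$ are the degrees of $W_1$ acting on $V$, suitably ordered. He asked what happens for other pairs $(W,W_1)$ \cite[Remark~7.13]{Kan}.

We answer this question for all pairs, and for Weyl groups we identify the geometric quantity that the integral computes. Let $W$ be the Weyl group of a simple Lie algebra $\g$, and let $\chi\colon\g\to\C^n$ be given by the basic invariants. Applied to power series, $\chi$ is the local Hitchin map. For a nilpotent orbit $\cO$, let $Z_\cO$ be the closure of
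\[
\chi\big(\cO+t\g[[t]]\big)\subset\big(t\C[[t]]\big)^n .
\]
Give the term $t^j$ in the $i$th component the weight $j+d_ik$, and let $\delta_\cO(k)$ be the multidegree of $Z_\cO$ for these weights. We prove that every Joseph polynomial $J$ of $\cO$ satisfies
\begin{equation}\label{eq1.3}
\frac{\int_VJ^2\,|P|^{2k}\,\dd\mu}{\int_VJ^2\,\dd\mu}
=\frac{\delta_\cO(k)}{\delta_\cO(0)}\,\prod_{i=1}^n\frac{\Gamma(1+d_ik)}{\Gamma(1+k)},
\end{equation}
see Theorem~\ref{thm6.1}. Up to a scalar, $P_1$ is a Joseph polynomial of the Richardson orbit attached to $W_1$. In this case we also prove
\begin{equation}\label{eq1.4}
\frac{\delta_\cO(k)}{\delta_\cO(0)}=\prod_{\alpha>0}
\frac{\prod_{1\le j\le\alpha(z)}\big(1+k(\hgt\alpha+1)/j\big)}{\prod_{1\le j<\alpha(z)}\big(1+k\hgt\alpha/j\big)} .
\end{equation}
Here $z$ is the dominant conjugate of a small perturbation of the half-sum of the positive coroots of $W_1$. Theorem~\ref{thm6.2} gives the evaluation for arbitrary multiplicity functions and for the non-crystallographic groups as well.

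The identity \eqref{eq1.3} can be read in both directions. It shows that $\delta_\cO$ is a product of linear factors for every nilpotent orbit (Corollary~\ref{cor6.3}), although $Z_\cO$ may be singular. It also shows that an evaluation in terms of degrees holds whenever $Z_\cO$ is cut out by the orders of vanishing of the invariants (Corollary~\ref{cor6.4}). This is the reason for the shape of \eqref{eq1.2}. That formula is false in general, for instance for $A_2\subset E_8$ and for $I_2(5)\subset H_3$ (Remark~\ref{rem6.6}).

Let us mention the closest earlier work. For symmetric groups the integral was evaluated for all parabolic subgroups by Dunkl and Hanlon \cite{DH}. Antisymmetrization of nonsymmetric Jack polynomials over a subgroup was developed in \cite{BDF,Du2}. The varieties $Z_\cO$ go back to Kazhdan and Lusztig \cite{KL}. For their dimensions see \cite{BKV,Y}, and for their role in physics see \cite{CDT}. Baraglia and Kamgarpour \cite{BK} determined them for Richardson orbits in the classical types and $G_2$, and found singular examples in type $D$. Jakob and Yun \cite{JY} related Springer representations in a spherical Cherednik module to homogeneous elements of $\g((t))$. We have not found \eqref{eq1.3} in the literature.

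The proof of \eqref{eq1.3} rests on the fact that one family of operators appears on both sides. On the analytic side they give the action of the affine Weyl group dual to Cherednik's operators. On the geometric side they are the affine version of the operators in Hotta's construction \cite{Ho,KZ}. The evaluation functional of the first side is restriction to the Kostant section on the second. For $H_3$ and $H_4$ we locate the zeros by comparing poles of distributions, a method taken from Etingof \cite{E2}.

Section~\ref{sec2} collects what we need about Dunkl and Cherednik operators. In Section~\ref{sec3} we antisymmetrize over an affine parabolic subgroup and obtain a product formula. Section~\ref{sec4} compares the Dunkl pairing with the multidegree, and Section~\ref{sec5} treats the non-crystallographic groups. The integral formulas and their consequences are stated in Section~\ref{sec6}.

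\section{Dunkl and Cherednik operators}\label{sec2}

In this section we reduce the integrals to the Dunkl pairing and express that pairing through the affine Weyl group.

All our integrals factor over the irreducible components of $W$, so we take $W$ irreducible of rank $n$. Let $R\subset V^*$ be a reduced root system for $W$ with positive roots $R^+$, and put $N=|R^+|$. Write $\hat\alpha=\sqrt2\,\alpha/|\alpha|$. For a $W$-invariant function $k=(k_\alpha)$ on $R$ put
\[
\Delta_k=\prod_{\alpha\in R^+}|\hat\alpha|^{2k_\alpha},\qquad M(k)=\int_V\Delta_k\,\dd\mu .
\]
For a nonzero real homogeneous polynomial $p$ we study the ratio
\[
\beta_p(k)=\frac{\int_Vp^2\Delta_k\,\dd\mu}{M(k)\int_Vp^2\,\dd\mu},\qquad \beta_p(0)=1 .
\]

We identify $V$ and $V^*$ by the inner product when convenient. Let $T_\xi$ be the Dunkl operators and $L$ the Dunkl Laplacian. The Dunkl pairing of polynomials is $[p,g]_k=(p(T)g)(0)$. It is symmetric and $W$-invariant, and homogeneous polynomials of different degrees are orthogonal. For $k_\alpha\ge0$ one has \cite{Du1}
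\begin{equation}\label{eq2.1}
M(k)\,[p,g]_k=\int_V\big(e^{-L/2}p\big)\big(e^{-L/2}g\big)\Delta_k\,\dd\mu .
\end{equation}
This holds for any finite reflection group. In particular, the integral of any polynomial against $\Delta_k\dd\mu$ is $M(k)$ times a polynomial in $k$. If $Lp=0$ for all $k$, then
\begin{equation}\label{eq2.2}
\beta_p(k)=[p,p]_k/[p,p]_0,
\end{equation}
a polynomial in $k$ of degree at most $\deg p$. The discriminant of a reflection subgroup is killed by $L$, since it is an anti-invariant of that subgroup of least degree.

From here to the end of Section~\ref{sec4}, $R$ is crystallographic, with simple roots $\alpha_1,\dots,\alpha_n$, highest root $\theta$ and coroot lattice $Q^\vee$. The affine roots are the functions $a=\alpha+j$ on $V$ with $\alpha\in R$ and $j\in\Z$, and we put $k_a=k_\alpha$. The simple ones are $a_0=1-\theta$ and $a_i=\alpha_i$. Their reflections $s_0,\dots,s_n$ generate $\cW=W\ltimes Q^\vee$, and $A$ denotes the fundamental alcove. Put
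\[
\rho=\frac12\sum_{\alpha\in R^+}\alpha^\vee,\qquad \rho_k=\frac12\sum_{\alpha\in R^+}k_\alpha\alpha^\vee,\qquad y=-\rho_k,
\]
so that $\alpha_i(y)=-k_{\alpha_i}$.

We regard $\C[Q^\vee]$ as a space of functions on $V^*$, on which $\cW$ acts by $we^\lambda=e^{w(\lambda)}$. The Cherednik operators
\[
D_\xi=\partial_\xi+\sum_{\alpha\in R^+}k_\alpha\,\xi(\alpha^\vee)\,\frac{1}{1-e^{-\alpha^\vee}}(1-s_\alpha)-\xi(\rho_k),\qquad \xi\in V^*,
\]
preserve $\C[Q^\vee]$ and commute, so $p(D)$ is defined for $p\in\C[V]$. They satisfy
\begin{equation}\label{eq2.3}
s_i\,p(D)-(s_ip)(D)\,s_i=-k_{a_i}\Big(\frac{p-s_ip}{a_i}\Big)(D),\qquad i=0,\dots,n,
\end{equation}
see \cite[Sections~2 and~3]{O3}, applied to $R^\vee$. Define
\[
\langle p,f\rangle=(p(D)f)(0),\qquad \sigma_i=1+(a_i+k_{a_i})\,\frac{s_i-1}{a_i},
\]
where $p\in\C[V]$, $f\in\C[Q^\vee]$ and $\sigma_i$ acts on $\C[V]$.

\begin{Lemma}\label{lem2.1}
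\begin{enumerate}
\item[$(1)$] We have $\langle p,1\rangle=p(y)$ and $\langle p,s_if\rangle=\langle\sigma_ip,f\rangle$ for $0\le i\le n$.
\item[$(2)$] Suppose that $\deg p\le b$ and that $f$ vanishes at $0$ to order at least $b$. Let $p_b$ and $f_b$ be their homogeneous terms of degree $b$. Then $\langle p,f\rangle=[p_b,f_b]_k$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The first formula follows from $D_\xi1=\xi(y)$. The second follows from \eqref{eq2.3} applied to $s_ip$, because evaluation at $0$ is $\cW$-invariant on $\C[Q^\vee]$.

For (2), the function $(1-e^{-\alpha^\vee})^{-1}-(\alpha^\vee)^{-1}$ is holomorphic at $0$. Hence $D_\xi-T_\xi$ does not lower the order of vanishing at $0$, while $T_\xi$ is homogeneous of degree $-1$.
\end{proof}

Every homogeneous polynomial on $V^*$ is the lowest Taylor term of an element of $\C[Q^\vee]$, as one sees by taking products of the functions $e^{\alpha_i^\vee}-1$. So Lemma~\ref{lem2.1} determines the whole Dunkl pairing.

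\section{Antisymmetrization over an affine parabolic subgroup}\label{sec3}

In this section we compute $\beta_p$ for a class of discriminants which includes all the parabolic ones.

Until the last step of the proof of Proposition~\ref{prop3.3}, the parameters $k_\alpha$ are positive and generic. Then no affine root vanishes at $y$, and the points $vy$, $v\in\cW$, are distinct. Let $\cW^0$ be the set of shortest representatives of $\cW/W$. Thus $v\in\cW^0$ if and only if $v^{-1}A$ lies in the dominant chamber. We write $\le$ for the Bruhat order.

\begin{Lemma}\label{lem3.1}
For $w\in\cW^0$ there are constants $c_{w,v}$ such that
\[
\big\langle p,e^{w(0)}\big\rangle=\sum_{v\in\cW^0,\ v\le w}c_{w,v}\,p(vy),\qquad
c_{w,w}=\prod_{a>0,\ wa<0}\frac{a(y)+k_a}{a(y)} .
\]
\end{Lemma}

\begin{proof}
We use induction on the length. Write $w=s_iw'$ with $w'<w$; then $w'\in\cW^0$. By Lemma~\ref{lem2.1} the left-hand side is $\langle\sigma_ip,e^{w'(0)}\rangle$, and
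\begin{equation}\label{eq3.1}
(\sigma_ip)(vy)=\frac{a_i(vy)+k_{a_i}}{a_i(vy)}\,p(s_ivy)-\frac{k_{a_i}}{a_i(vy)}\,p(vy).
\end{equation}
If $v\in\cW^0$ and $s_iv\notin\cW^0$, then $v^{-1}a_i$ is one of $\alpha_1,\dots,\alpha_n$, so the first coefficient vanishes. The term $p(wy)$ arises only from $v=w'$. It acquires the factor belonging to the new inversion $a=w'^{-1}a_i$.
\end{proof}

The coefficient $c_{w,w}$ is the product familiar from the evaluation formula for nonsymmetric Jacobi polynomials \cite{O3}.

\begin{Definition}
A point of $V$ is \emph{regular} if no $\alpha\in R$ vanishes at it. A regular dominant point $z$ is \emph{reduced} if $|z|\le|z'|$ for every regular $z'\in\cW z$. We put
\[
R_z=\{\alpha\in R\mid\alpha(z)\in\Z\},\qquad R_z^+=R_z\cap R^+,\qquad P_z=\prod_{\alpha\in R_z^+}\hat\alpha .
\]
\end{Definition}

\begin{Proposition}\label{prop3.3}
If $z$ is reduced, then
\begin{equation}\label{eq3.2}
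\beta_{P_z}(k)=\prod_{\alpha\in R^+}
\frac{\prod_{1\le j\le\alpha(z)}\big(1+(\alpha(\rho_k)+k_\alpha)/j\big)}{\prod_{1\le j<\alpha(z)}\big(1+\alpha(\rho_k)/j\big)},
\end{equation}
where $j$ runs over integers.
\end{Proposition}

\begin{proof}
Let $w^{-1}A$ be the alcove containing $(1+\epsilon)z$ for small $\epsilon>0$. Then $w\in\cW^0$. The inversions of $w$ are the roots $j-\alpha$ with $\alpha\in R^+$ and $1\le j\le\alpha(z)$. Therefore
\begin{equation}\label{eq3.3}
c_{w,w}=\prod_{\alpha\in R^+}\ \prod_{1\le j\le\alpha(z)}\frac{j+\alpha(\rho_k)+k_\alpha}{j+\alpha(\rho_k)} .
\end{equation}

The point $z_0=wz$ lies in $\bar A$, so its stabilizer $\cW_1$ is generated by some of the $s_i$. Let $\Phi$ be the set of positive affine roots vanishing at $z_0$. Then
\begin{equation}\label{eq3.4}
w^{-1}\Phi=\{\alpha-\alpha(z)\mid\alpha\in R_z^+\}.
\end{equation}
These roots are negative, so $w$ is the longest element of $\cW_1w$. Moreover $\cW_1w\subset\cW^0$, because every alcove whose closure contains $z$ is dominant. Put
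\[
f=\sum_{u\in\cW_1}\sgn(u)\,e^{uw(0)} .
\]
Lemma~\ref{lem3.1} gives $\langle p,f\rangle=\sum_{v\in\cW}c_v\,p(vy)$. Here $c_w=c_{w,w}$, and $c_v=0$ unless $v\in\cW^0$ and $v\le w$.

For $s_i\in\cW_1$ we have $s_if=-f$, so $\langle(1+\sigma_i)p,f\rangle=0$ for all $p$. By \eqref{eq3.1}, the coefficients of $p(vy)$ and $p(s_ivy)$ in this identity are
\[
\frac{a_i(vy)\mp k_{a_i}}{a_i(vy)}\,(c_v+c_{s_iv}).
\]
Both vanish, and adding them gives $c_{s_iv}=-c_v$. Hence $c_{uv}=\sgn(u)c_v$ for $u\in\cW_1$.

We claim that $c_v\ne0$ implies $v\in\cW_1w$. If $c_v\neq0$, then $\cW_1v\subset\cW^0$. The dominant point $v^{-1}z_0$ is then regular. Indeed, $\alpha_j(v^{-1}z_0)=0$ would give $vs_j\in\cW_1v\subset\cW^0$, which is impossible. Since $z$ is reduced,
\begin{equation}\label{eq3.5}
|z_0-v(0)|=|v^{-1}z_0|\ge|z|=|z_0-w(0)| .
\end{equation}
Now join $v$ to $w$ by an increasing Bruhat chain. A step $v'<s_av'$, with $a=\alpha+j$ positive, changes the squared distance from $z_0$ to the image of $0$ by
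\[
|z_0-s_av'(0)|^2-|z_0-v'(0)|^2=\frac{4\,a(z_0)\,a(v'(0))}{|\alpha|^2}\ge0 .
\]
By \eqref{eq3.5} all these changes vanish. So at each step either $s_a\in\cW_1$ or $s_av'(0)=v'(0)$. Thus $w(0)=uv(0)$ for some $u\in\cW_1$. As $w$ and $uv$ both lie in $\cW^0$, they are equal. This proves the claim.

Take $p=\prod_{a\in\Phi}a$, which is anti-invariant under $\cW_1$. By the claim and \eqref{eq3.4},
\begin{equation}\label{eq3.6}
\langle p,f\rangle=|\cW_1|\,c_{w,w}\,p(wy)=\pm|\cW_1|\,c_{w,w}\prod_{\alpha\in R_z^+}\big(\alpha(z)+\alpha(\rho_k)\big).
\end{equation}
The last product cancels the denominators with $j=\alpha(z)$ in \eqref{eq3.3}.

Let $\bar w\in W$ be the linear part of $w$. The top term of $p$ is a multiple of $\bar wP_z$. The function $e^{-z_0}f$ is anti-invariant under the reflection group of $\bar wR_z$. Hence $f$ vanishes at $0$ to order at least $|R_z^+|$, and its term of that degree is also a multiple of $\bar wP_z$. Lemma~\ref{lem2.1}(2) gives $\langle p,f\rangle=c\,[P_z,P_z]_k$ with $c$ independent of $k$, and $c\neq0$ by \eqref{eq3.6}.

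The resulting identity of rational functions holds for all $k$. Dividing it by its value at $k=0$ and using \eqref{eq2.2}, we obtain \eqref{eq3.2}.
\end{proof}

\begin{Lemma}\label{lem3.4}
\begin{enumerate}
\item[$(1)$] Let $W_1$ be a parabolic subgroup with roots $R_1$, and let $\rho_1$ be the half-sum of its positive coroots. Let $\zeta$ be a sufficiently small $W_1$-fixed vector with $\alpha(\zeta)\ne0$ for all $\alpha\in R\setminus R_1$. Then the dominant conjugate $z$ of $\rho_1+\zeta$ is reduced, and $R_z$ is conjugate to $R_1$.
\item[$(2)$] For every integer $m\ge1$ the point $\rho/m$ is reduced.
\end{enumerate}
\end{Lemma}

\begin{proof}
In any root system, a regular element of the coweight lattice is at least as long as the half-sum of the positive coroots. If $\rho/m+\lambda$ is regular with $\lambda\in Q^\vee$, then $\rho+m\lambda$ is a regular coweight. This proves (2).

For (1), the roots of $R_1$ take nonzero integer values at $\rho_1+\zeta$, and the other roots take non-integer values. Suppose that $\rho_1+\zeta+\lambda$ is regular with $\lambda\in Q^\vee$. Write $\lambda=\lambda'+\lambda''$, with $\lambda'$ in the span of $R_1^\vee$ and $\lambda''$ fixed by $W_1$. Then $\rho_1+\lambda'$ is a regular coweight of $R_1$, so $|\rho_1+\lambda'|\ge|\rho_1|$. The vectors $\lambda''$ lie in a lattice, so $|\zeta+\lambda''|\ge|\zeta|$ for small $\zeta$. Add the squares of these two inequalities.
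\end{proof}

\section{Multidegree of the local Hitchin image}\label{sec4}

In this section $k$ is a constant multiplicity, and we compare the Dunkl pairing with $\delta_\cO$.

Let $\g$ be the simple Lie algebra with root system $R$, let $G$ be its adjoint group with maximal torus $\T_0$, and let $\fn$ be the sum of the positive root spaces. Let $\chi=(Q_1,\dots,Q_n)$, where the $Q_i$ are homogeneous generators of $\C[\g]^G$ of degrees $d_i$. To work in finite dimensions we fix an integer $r>N$ and put
\[
\fc=\big(t\C[t]/t^r\C[t]\big)^n .
\]
For a nilpotent orbit $\cO$, let $Z=Z_\cO$ be the closure of $\chi(\cO+t\g[[t]])$ in $\fc$. It is irreducible. Put $b=N-\frac12\dim\cO$.

Let $\T=\T_0\times(\C^*)^2$ act on $\g((t))$ by conjugation, by rescaling $t$ and by rescaling $\g$. Then $H^*_\T({\rm pt})=\C[V][\hbar,k]$, and $t^j\g_\alpha$ has weight $\alpha+j\hbar+k$. The factor $(\C^*)^2$ acts on $\fc$ with weights $j\hbar+d_ik$ and preserves $Z$.

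We write $[C]$ for the multidegree, or equivariant class, of a stable subvariety $C$ of a representation. It is homogeneous of degree $\operatorname{codim}C$, and it is a nonempty sum of products of weights. For a subspace it is the product of the weights of the quotient. We define
\[
\delta_\cO(k)=[Z_\cO]\big|_{\hbar=1}.
\]
Thus $\delta_\cO$ has degree $\operatorname{codim}Z$, and $\delta_\cO(0)>0$.

An \emph{orbital variety} of $\cO$ is the closure of an irreducible component of $\cO\cap\fn$. It has codimension $b$ in $\fn$. Its multidegree with respect to $\T_0$ is its \emph{Joseph polynomial}, a nonzero homogeneous polynomial of degree $b$ on $V$. The Joseph polynomials of $\cO$ span a copy $E_\cO$ of the Springer representation of $\cO$, and this representation does not occur in $\C[V]$ in degree less than $b$ \cite{BM,Ho,Jo}. Since $L$ commutes with $W$ and lowers degrees, it kills $E_\cO$.

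If $W_1$ is a standard parabolic subgroup, the nilradical of the corresponding parabolic subalgebra is an orbital variety of the Richardson orbit. Its Joseph polynomial is a multiple of $P_1$.

\begin{Lemma}\label{lem4.1}
The codimension of $Z$ in $\fc$ is at least $b$.
\end{Lemma}

\begin{proof}
By generic smoothness it suffices to show that the differential of $\chi\colon\cO+t\g[[t]]\to\fc$ has corank at least $b$ at every point. Let $\gamma\in X+t\g[[t]]$ with $X\in\cO$, and put $\Lambda=\dd\chi_\gamma(\g[[t]])\subset\C[[t]]^n$. The tangent space at $\gamma$ is
\[
[\g,X]+t\g[[t]]=[\g,\gamma]+t\g[[t]],
\]
and $\dd\chi_\gamma$ kills $[\g,\gamma]$. So the image of the differential is $t\Lambda$ modulo $t^r$.

For $x\in\g$ let $\omega_x$ be the two-form $(x,[\,\cdot\,,\cdot\,])$. The $n\times n$ minors of $\dd\chi_x$ are, up to nonzero constants, the coefficients of $\omega_x^N$. This is the identity behind Kostant's regularity criterion; see \cite{Ko} and \cite[Section~1.3]{PPY}. Now $\omega_\gamma\equiv\omega_X$ modulo $t$, and $\omega_X$ has rank $2(N-b)$. Hence $t^b$ divides $\omega_\gamma^N$.

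The elementary divisors $t^{l_i}$ of $\Lambda$, with $0\le l_i\le\infty$, therefore satisfy $\sum l_i\ge b$. The corank is $\sum\min(l_i,r-1)$, which is at least $b$ because $r-1\ge b$.
\end{proof}

Let a torus $\mathbb S$ act linearly on a finite-dimensional space $F$, and let $C\subset F$ be closed and stable. We consider the ideal of classes supported on $C$,
\[
I(F,C)=\ker\big(H^*_{\mathbb S}({\rm pt})\to H^*_{\mathbb S}(F\setminus C)\big).
\]
It is the image of the equivariant Borel--Moore homology of $C$, and it has the following standard properties.
\begin{enumerate}
\item[(a)] It contains $[C']$ for every stable subvariety $C'\subset C$. If $C$ is irreducible of codimension $c$, then $I(F,C)$ is zero in polynomial degree less than $c$, and is spanned by $[C]$ in degree $c$.
\item[(b)] Let $\phi\colon F'\to F$ be a morphism, equivariant for a homomorphism $\mathbb S'\to\mathbb S$. Then restriction to $\mathbb S'$ maps $I(F,C)$ into $I(F',\phi^{-1}C)$. The ideals are equal if $\mathbb S'=\mathbb S$ and $\phi$ is a linear surjection.
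\item[(c)] If $F'\subset F$ is a stable hyperplane and $F/F'$ has weight $\omega$, then $\omega\,I(F',C\cap F')\subset I(F,C)$.
\item[(d)] Suppose that the action on $(F,C)$ extends to a connected reductive group with maximal torus $\mathbb S$, and let $a$ be a root of that group. Then $I(F,C)$ is stable under $(s_a-1)/a$.
\end{enumerate}
Property (c) is the push-forward along $F'\subset F$. Property (d) holds because the divided difference is a pull-back of a push-forward along a $\mathbb P^1$-bundle, and so acts naturally on the $\mathbb S$-equivariant cohomology of any space on which the larger group acts. By (b), the definition extends to a lattice $F\subset\g((t))$ and a subset $C$ pulled back from a finite-dimensional quotient.

We apply this to
\[
\fu=\fn+t\g[[t]],\qquad C=\fu\cap\chi^{-1}(Z),\qquad I=I(\fu,C)\subset\C[V][\hbar,k].
\]
Let $\tilde a_0=\hbar-\theta$ and $\tilde a_i=\alpha_i$. Let $\tilde s_i$ be the corresponding reflections, which fix $\hbar$ and $k$. The operators
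\[
\tilde\sigma_i=1+(\tilde a_i+k)\,\frac{\tilde s_i-1}{\tilde a_i}
\]
preserve degrees and specialize to $\sigma_i$ at $\hbar=1$.

\begin{Lemma}\label{lem4.2}
\begin{enumerate}
\item[$(1)$] The ideal $I$ is stable under $\tilde\sigma_0,\dots,\tilde\sigma_n$.
\item[$(2)$] Evaluation at $-k\rho\in V$ maps $I$ into $I(\fc,Z)\subset\C[\hbar,k]$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Let $\fu_i\subset\fu$ be the hyperplane obtained by omitting the root space of $a_i$. The quotient has weight $\tilde a_i+k$. The space $\fu_i$ is the pro-nilpotent radical of a minimal parahoric subalgebra. It is therefore stable under the reductive group generated by $\T$ and the root subgroups of $\pm a_i$ in $G(\C[t,t^{-1}])$. This group acts on $\fu_i/t^r\fu_i$. It preserves $C\cap\fu_i$, because conjugation does not change $\chi$.

Let $p\in I$. By (b), $p\in I(\fu_i,C\cap\fu_i)$. By (d), so is $(\tilde s_i-1)p/\tilde a_i$. By (c), its product with $\tilde a_i+k$ lies in $I$.

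(2) Let $(X_+,2\rho,X_-)$ be a principal $\mathfrak{sl}_2$-triple with $X_+\in\fn$. By Kostant's theorem \cite{Ko}, $\chi$ restricts to an isomorphism $X_++\g^{X_-}\to\C^n$ sending $X_+$ to $0$. Applying the inverse to power series gives a morphism
\[
\kappa\colon\fc\to\fu/t^r\g[[t]],\qquad \chi\circ\kappa={\rm id}.
\]
Embed $(\C^*)^2$ in $\T$ by following the rescaling of $\g$ by $s$ with conjugation by $\rho(s)^{-1}$. This subtorus fixes $X_+$ and preserves $\g^{X_-}$, so $\kappa$ is equivariant. Restriction to the subtorus is evaluation at $-k\rho$. Since $\kappa^{-1}C=Z$, the assertion follows from (b).
\end{proof}

\begin{Proposition}\label{prop4.3}
The codimension of $Z_\cO$ is $b$. For every $p\in E_\cO$ and every polynomial $g$,
\begin{equation}\label{eq4.1}
[p,g]_k=\frac{\delta_\cO(k)}{\delta_\cO(0)}\,[p,g]_0 .
\end{equation}
\end{Proposition}

\begin{proof}
We may assume that $p=J$ is the Joseph polynomial of an orbital variety $\mathcal V$, and that $g$ is homogeneous of degree $b$. Let $\tilde J$ be the $\T$-multidegree of $\mathcal V+t\g[[t]]$ in $\fu$. It is homogeneous of degree $b$, does not involve $\hbar$, and reduces to $J$ at $k=0$. It lies in $I$ by (a).

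Write $\lambda\in Q^\vee$ as $s_{i_1}\cdots s_{i_l}(0)$. By Lemma~\ref{lem4.2},
\[
\big(\tilde\sigma_{i_l}\cdots\tilde\sigma_{i_1}\tilde J\big)(-k\rho)
\]
is an element of $I(\fc,Z)$ of degree $b$. By Lemma~\ref{lem4.1} and (a), it is a constant multiple of $[Z]$, and it is zero if $\operatorname{codim}Z>b$. By Lemma~\ref{lem2.1}(1), its value at $\hbar=1$ is $\langle\tilde J,e^\lambda\rangle$. So for every $f\in\C[Q^\vee]$ there is a number $c(f)$, independent of $k$, such that
\[
\langle\tilde J,f\rangle=c(f)\,\delta_\cO(k),
\]
and $c(f)=0$ if $\operatorname{codim}Z>b$.

Choose $f$ with lowest Taylor term $g$. For a fixed value of $k$, the top term of $\tilde J$ as a polynomial on $V$ is $J$. Lemma~\ref{lem2.1}(2) therefore gives $[J,g]_k=c(f)\delta_\cO(k)$. Since $[J,J]_0>0$, the codimension is $b$. Setting $k=0$ determines $c(f)$ and proves \eqref{eq4.1}.
\end{proof}

\section{Non-crystallographic groups}\label{sec5}

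In this section we determine $\beta_{P_1}$ for the remaining groups. The first two lemmas hold for every irreducible $W$. We write $(x)_b=x(x+1)\cdots(x+b-1)$ and order the degrees increasingly.

\begin{Lemma}\label{lem5.1}
Let $n\ge2$, and let $p$ be homogeneous of degree $b$ with $2b<d_2$. Then
\[
\beta_p(k)=\Big(\frac n2+\sum_{\alpha\in R^+}k_\alpha\Big)_b\Big/\Big(\frac n2\Big)_b .
\]
\end{Lemma}

\begin{proof}
The $W$-average of $p^2$ is a multiple of $|x|^{2b}$. Integrate in polar coordinates.
\end{proof}

This settles the dihedral groups. From now on $k$ is constant. For a parabolic subgroup $U$, let $P_U$ be its discriminant and $N_U$ its number of reflections. For $0<\nu<1$, let $\pi_U(\nu)$ be the number of degrees $d$ of $U$ with $\nu d\in\Z$. By \eqref{eq1.1}, this is the order of the pole of $\int|P_U|^{2k}\dd\mu$ at $k=-\nu$.

\begin{Lemma}\label{lem5.2}
Let $p$ be homogeneous of degree $b$, and suppose that $0<\nu<1$ and $N\nu<b+n/2$.
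\begin{enumerate}
\item[$(1)$] The polynomial $\beta_p$ vanishes at $-\nu$ to order at least $\pi_W(\nu)-\max_U\pi_U(\nu)$, where $U$ runs over the proper parabolic subgroups.
\item[$(2)$] Suppose that every proper parabolic subgroup $U$ with $\pi_U(\nu)>0$ has rank $n-1$, and that $p$ vanishes along the fixed line of $U$ to order greater than $N_U\nu-(n-1)/2$. Then $\beta_p$ vanishes at $-\nu$ to order at least $\pi_W(\nu)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The tempered distribution $|P_U|^{2k}$ is meromorphic in $k$ \cite{Be}. By \eqref{eq2.1}, its value on a polynomial times the Gaussian has a pole of order at most $\pi_U(\nu)$ at $-\nu$. These test functions are dense in the Schwartz space, so the same bound holds for the distribution itself.

Polar coordinates give
\[
M(k)\beta_p(k)=c\,2^{Nk}\,\Gamma\Big(b+\frac n2+Nk\Big)S(k),\qquad S(k)=\int_{|x|=1}p^2|P|^{2k},
\]
with $c$ constant. The gamma factor is finite at $-\nu$. Near a point of the sphere with stabilizer $U$, the function $|P|^{2k}$ is $|P_U|^{2k}$ times a smooth function which is entire in $k$. A partition of unity shows that the order of the pole of $S$ is at most $\max_U\pi_U(\nu)$. This proves (1).

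In case (2), only the finitely many points $v$ whose stabilizer $U$ has $\pi_U(\nu)>0$ can contribute a pole. Let $l$ be the order of vanishing of $p$ at $v$. Project a neighbourhood of $v$ to $v^\perp$, and use polar coordinates $(s,\omega)$ there. The local contribution is
\[
\int_0^\infty s^{2l+2N_Uk+n-2}\Big(\int_{|\omega|=1}|P_U(\omega)|^{2k}\phi(s,\omega,k)\,\dd\omega\Big)\dd s .
\]
Here $\phi$ is smooth up to $s=0$, has bounded support in $s$, and is entire in $k$. The inner integral is meromorphic in $k$. It has no pole at $-\nu$, because $\pi_{U'}(\nu)=0$ for the proper parabolic subgroups $U'$ of $U$. The outer integral converges for $2l+2N_U\operatorname{Re}k+n-1>0$, and this half-plane contains $-\nu$. So $S$ is regular at $-\nu$.
\end{proof}

The order of vanishing of $P_1$ along the fixed line of $U$ is the number of reflections common to $W_1$ and $U$. We need the following bounds for it.

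\begin{Lemma}\label{lem5.3}
\begin{enumerate}
\item[$(1)$] In $H_3$, a parabolic subgroup of type $I_2(5)$ shares a reflection with every parabolic subgroup of type $I_2(5)$ or $A_2$.
\item[$(2)$] In $H_4$, a parabolic subgroup of type $H_3$ shares at least two reflections with every other one of type $H_3$. It shares at least one with every parabolic subgroup of type $I_2(5)\times A_1$ or $A_3$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Each of the $15$ mirrors contains two of the six fivefold axes and two of the ten threefold axes. So the five mirrors through a fivefold axis contain all these axes.

(2) Realize the roots as the $120$ unit icosians. They are the $\pm e_i$, the vectors $\frac12(\pm1,\pm1,\pm1,\pm1)$, and the even permutations of $\frac12(\pm\tau,\pm1,\pm\tau^{-1},0)$, where $\tau=(1+\sqrt5)/2$. The subgroups of type $H_3$ are the stabilizers of the roots. Let $U$ be the stabilizer of the quaternion $1$. For a root $v\ne\pm1$, the map $x\mapsto vxv^{-1}$ is a nontrivial rotation in $U$ fixing $v$. So the stabilizer of $v$ in $U$ has rank at least two. This is the first assertion.

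The fixed line of a subgroup of type $I_2(5)\times A_1$ is spanned by $v+sv$. Here $v$ is a root lying in a closed chamber $\bar K$ of $H_4$, and $s$ is the reflection in the wall of $K$ which does not contain $v$. If $s\in U$, it is a common reflection. Otherwise $K$ and $sK$ lie in one chamber of $U$. By the first assertion, each of $v$ and $sv$ lies on at least two of the three walls of that chamber. So one wall contains both, and its reflection fixes $v+sv$.

Finally, the roots $\pm e_3$, $\pm e_4$ and $\pm\frac12(1,-1,\pm1,\pm1)$ form the parabolic subsystem of type $A_3$ orthogonal to $(1,1,0,0)$. A root $(x_1,x_2,x_3,x_4)$ is orthogonal to one of them if $x_3x_4=0$ or $x_1-x_2=\pm x_3\pm x_4$ for some choice of signs. This is clear for the first two kinds of roots. For the third kind it follows from $\tau=1+\tau^{-1}$.
\end{proof}

\begin{Proposition}\label{prop5.4}
Let $W$ be of type $H_3$ or $H_4$, and let $W_1$ be a nontrivial proper parabolic subgroup with $b$ reflections. Then $\beta_{P_1}(k)=\prod_\nu(1+k/\nu)$, where $\nu$ runs over the following list.
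\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|l|l}
W&W_1&\nu\\ \hline
H_3&A_1&\frac1{10}\\
&A_1\times A_1&\frac1{10},\frac16\\
&A_2&\frac1{10},\frac16,\frac15\\
&I_2(5)&\frac1{10},\frac16,\frac15,\frac3{10},\frac13\\ \hline
H_4&A_1,\ A_1\times A_1,\ A_2,\ A_2\times A_1,\ I_2(5)&\frac2{60},\frac3{60},\dots,\frac{b+1}{60}\\
&A_3,\ I_2(5)\times A_1&\frac1{30},\frac1{20},\frac1{15},\frac1{12},\frac1{10},\frac1{10}\\
&H_3&\frac1{30},\frac1{20},\frac1{15},\frac1{12},\frac1{10},\frac1{10},\frac2{15},\frac3{20},\frac16,\frac16,\frac15,\frac7{30},\frac14,\frac14,\frac4{15}
\end{array}
\]
\end{Proposition}

\begin{proof}
Each list has $b$ entries, $\deg\beta_{P_1}\le b$, and $\beta_{P_1}(0)=1$. So it suffices to show that the numbers $-\nu$ are zeros with at least the stated multiplicities. The first two rows and the fifth follow from Lemma~\ref{lem5.1}. In the other rows every entry satisfies $N\nu<b+n/2$, so Lemma~\ref{lem5.2} applies.

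For $H_3$ we have $N=15$ and degrees $2,6,10$. The maximal parabolic subgroups have degrees $(2,2)$, $(2,3)$ and $(2,5)$. Lemma~\ref{lem5.2}(1) gives the entries $\frac1{10}$, $\frac16$ and $\frac3{10}$. For $\nu=\frac15$ and $\nu=\frac13$, the subgroups with $\pi_U(\nu)>0$ have type $I_2(5)$ and $A_2$ respectively. In both cases Lemma~\ref{lem5.2}(2) requires only that $P_1$ vanish on their fixed lines. This holds by Lemma~\ref{lem5.3}(1).

For $H_4$ we have $N=60$ and degrees $2,12,20,30$. The maximal parabolic subgroups have degrees $(2,6,10)$, $(2,3,4)$, $(2,2,5)$ and $(2,2,3)$. If $\nu$ has denominator $12$, $15$, $20$ or $30$, then $\pi_W(\nu)=1$ and all $\pi_U(\nu)$ vanish. If $\nu=\frac15$, then $\pi_W(\nu)=2$ and $\pi_U(\nu)\le1$. Lemma~\ref{lem5.2}(1) gives all these entries.

For $\nu=\frac1{10},\frac16,\frac14$ we have $\pi_W(\nu)=2$. The subgroups with $\pi_U(\nu)>0$ have type $H_3$, $H_3$ and $A_3$ respectively. Lemma~\ref{lem5.2}(2) requires vanishing to order at least $1$, $2$ and $1$ respectively. Lemma~\ref{lem5.3}(2) supplies this in each case listed.
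\end{proof}

\section{Mehta integrals}\label{sec6}

We now state the results as integral formulas. They extend from $k_\alpha\ge0$ to $\operatorname{Re}k_\alpha\ge0$ by analytic continuation. Proposition~\ref{prop4.3}, together with \eqref{eq1.1} and \eqref{eq2.2}, gives the following theorem.

\begin{Theorem}\label{thm6.1}
Let $W$ be the Weyl group of a simple Lie algebra, let $\cO$ be a nilpotent orbit, and let $p$ be a real polynomial in the span of its Joseph polynomials. For $\operatorname{Re}k\ge0$ we have
\[
\int_Vp^2\,|P|^{2k}\,\dd\mu=\frac{\delta_\cO(k)}{\delta_\cO(0)}\ \prod_{i=1}^n\frac{\Gamma(1+d_ik)}{\Gamma(1+k)}\ \int_Vp^2\,\dd\mu .
\]
In particular, $\delta_\cO(k)/\delta_\cO(0)$ depends neither on the truncation $r$ nor on the choice of basic invariants.
\end{Theorem}

Formula \eqref{eq1.1} for $W_1$ at $k=1$ reads $\int P_1^2\dd\mu=\prod_id_i^{(1)}!$. Combining it with Proposition~\ref{prop3.3}, Lemmas~\ref{lem3.4} and~\ref{lem5.1} and Proposition~\ref{prop5.4}, we obtain the solution of Kaneko's problem.

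\begin{Theorem}\label{thm6.2}
Let $W$ be an irreducible finite reflection group and $W_1$ a nontrivial proper parabolic subgroup. For every multiplicity function with $\operatorname{Re}k_\alpha\ge0$,
\[
\int_VP_1^2\,\Delta_k\,\dd\mu=M(k)\,\beta(k)\prod_{i=1}^nd_i^{(1)}!\,,
\]
where $\beta$ is as follows.
\begin{enumerate}
\item[$(1)$] If $W$ is a Weyl group, $\beta$ is the product \eqref{eq3.2} for the point $z$ of Lemma~{\rm\ref{lem3.4}(1)}.
\item[$(2)$] If $W$ is dihedral, $\beta(k)=1+\sum_{\alpha\in R^+}k_\alpha$.
\item[$(3)$] If $W$ has type $H_3$ or $H_4$, $\beta$ is the product in Proposition~{\rm\ref{prop5.4}}.
\end{enumerate}
\end{Theorem}

We first draw the consequences for the Hitchin image.

\begin{Corollary}\label{cor6.3}
For every nilpotent orbit, $\delta_\cO(k)$ is a positive constant times a product of $N-\frac12\dim\cO$ factors of the form $j+d_ik$, with $j\ge1$ and $d_i\nmid j$. For the Richardson orbit of any parabolic subalgebra, it is given by \eqref{eq1.4}.
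\end{Corollary}

\begin{proof}
The degree is given by Proposition~\ref{prop4.3}. If $\delta_\cO(k)=0$, then \eqref{eq4.1} shows that the Dunkl pairing is degenerate at $k$. By \cite{DJO}, this happens only for $k=-j/d_i$ with $j\ge1$ and $d_i\nmid j$. The second assertion follows by comparing Theorems~\ref{thm6.1} and~\ref{thm6.2}, since $\alpha(\rho_k)=k\hgt\alpha$.
\end{proof}

In the other direction, the geometry produces evaluations in terms of degrees.

\begin{Corollary}\label{cor6.4}
Let $m_i$ be the order of vanishing of $Q_i$ at a point of $\cO$. Then $\sum_i(m_i-1)\le N-\frac12\dim\cO$. If equality holds, then for $p$ as in Theorem~{\rm\ref{thm6.1}},
\begin{equation}\label{eq6.1}
\int_Vp^2\,|P|^{2k}\,\dd\mu=\prod_{i=1}^n\frac{\Gamma(m_i+d_ik)}{\Gamma(m_i)\,\Gamma(1+k)}\ \int_Vp^2\,\dd\mu .
\end{equation}
Moreover, \eqref{eq1.2} holds for every parabolic subgroup in types $A$, $B$, $C$ and $G_2$, with both lists of degrees in increasing order.
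\end{Corollary}

\begin{proof}
The variety $Z_\cO$ lies in the subspace of $\fc$ whose $i$th component is divisible by $t^{m_i}$. Since $m_i\le d_i\le r$, this subspace has codimension $\sum(m_i-1)$. Proposition~\ref{prop4.3} gives the inequality. In the case of equality $Z_\cO$ is the whole subspace, so $\delta_\cO(k)=\prod_i(1+d_ik)_{m_i-1}$. This proves \eqref{eq6.1}.

For a Richardson orbit in the listed types, the main local theorem of \cite{BK} says that $Z_\cO$ is such a subspace, with $m_i=d_i^{(1)}$ for suitable basic invariants. Then \eqref{eq6.1} for $p=P_1$ is \eqref{eq1.2}.
\end{proof}

The equality in Corollary~\ref{cor6.4} says that $Q_1,\dots,Q_n$ is a good generating system in the sense of Panyushev, Premet and Yakimova. They showed that such a system exists for every nilpotent orbit in types $A$ and $C$ \cite{PPY}.

There is also a family of evaluations of the shape \eqref{eq6.1} which is uniform in the type. The root subsystems involved need not be parabolic; they are classified in \cite{Po}.

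\begin{Corollary}\label{cor6.5}
Let $R$ be crystallographic and $m\ge1$. Let $p$ be the product of the positive roots whose height is divisible by $m$. Then \eqref{eq6.1} holds with $m_i=\lceil d_i/m\rceil$.
\end{Corollary}

\begin{proof}
Apply Proposition~\ref{prop3.3} to $z=\rho/m$, which is reduced by Lemma~\ref{lem3.4}(2). For fixed $j$, the factors in \eqref{eq3.2} are
\[
\prod_{\hgt\alpha\ge jm}\big(1+k(\hgt\alpha+1)/j\big)\Big/\prod_{\hgt\alpha>jm}\big(1+k\hgt\alpha/j\big).
\]
The number of roots of height $h\ge1$ is the number of degrees greater than $h$. So this quotient telescopes to $\prod_{d_i>jm}(1+d_ik/j)$. Now take the product over $j\ge1$.
\end{proof}

\begin{Remark}\label{rem6.6}
Formula \eqref{eq1.2} can fail for every ordering of the degrees. If it holds and $W_1$ has a degree $e$, then $\beta_{P_1}$ vanishes at $-1/d,\dots,-(e-1)/d$ for some degree $d$ of $W$. For $A_2\subset E_8$, Lemma~\ref{lem5.1} gives
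\[
\beta_{P_1}(k)=(1+20k)(1+24k)(1+30k).
\]
No two of these zeros have ratio $2$, so \eqref{eq1.2} fails. For $I_2(5)\subset H_3$ it fails by the fourth row of Proposition~\ref{prop5.4}.
\end{Remark}

\begin{Remark}
Theorem~\ref{thm6.1} is proved only for Weyl groups and constant multiplicity, and Proposition~\ref{prop5.4} is proved case by case. The space $\fc$ consists of truncated arcs in the complexification of $V/W$, so it makes sense for every finite reflection group. We do not know whether the polynomials of Proposition~\ref{prop5.4} are multidegrees of natural subvarieties of it.
\end{Remark}

\end{document}
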